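\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Multidimensional Wiener-Hopf operators]{On the spectral type of multidimensional Wiener-Hopf operators}
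\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectral type of semibounded Wiener-Hopf operators in the region above an arbitrary graph in $\R^d$. The symbol is a measurable matrix function with a scalar limit, finite or infinite, at infinity. Apart from a possible eigenvalue at this limit, the spectrum is absolutely continuous and of Lebesgue type on an interval. If $d\ge2$ and the region contains arbitrarily large balls, the multiplicity is infinite almost everywhere. The proof rests on an extension of Rosenblum's theorem to Toeplitz operators with operator valued symbols.
\end{abstract}

\maketitle

\section{Introduction. Main results}

{\bf 1.1.}
Given an open set $\Omega\subset\R^d$ and an $r\times r$ matrix kernel $k$, the Wiener-Hopf operator acts in $L^2(\Omega;\C^r)$ as
\begin{equation}
(Wf)(x)=\int_\Omega k(x-y)f(y)\,dy .
\label{eq:W}
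\end{equation}
Its symbol is $\psi(\xi)=\int e^{-ix\cdot\xi}k(x)\,dx$. In order to include unbounded operators, we start from the symbol. {\it Throughout the paper, $\psi$ is a measurable function on $\R^d$ whose values are Hermitian matrices, and
\begin{equation}
\gamma_-:=\essinf_{\xi}\,\min\sigma(\psi(\xi))>-\infty,\qquad
\int_{\R^d}\frac{\|\psi(\xi)\|\,d\xi}{(1+|\xi|^2)^{p}}<\infty
\label{eq:psi}
\end{equation}
for some $p$.} We also put $\gamma_+=\esssup_\xi\max\sigma(\psi(\xi))\le\infty$. Let $\hat f$ be the unitary Fourier transform of $f$. The form
\begin{equation}
w[f,g]=\int_{\R^d}\la\psi(\xi)\hat f(\xi),\hat g(\xi)\ra\,d\xi
\label{eq:form}
\end{equation}
is closed on its maximal domain in $L^2(\R^d;\C^r)$. Hence its restriction to $C_0^\infty(\Omega;\C^r)$ is closable, and $W$ denotes the self-adjoint operator of the closure. For scalar symbols on the half-line this is the definition of Yafaev \cite{Ya}, who showed that it covers all closable semibounded Wiener-Hopf forms. The symbol $|\xi|^2$ gives the Dirichlet Laplacian in $\Omega$. The exponent of a symmetric L\'evy process gives, up to sign, the generator of the process killed on leaving $\Omega$.

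For a self-adjoint operator $H$, let $E_H$ be its spectral measure. We denote by $m_H(\lambda)\in\{0,1,\ldots,\infty\}$ the multiplicity function of its absolutely continuous part; it is defined for a.e.\ $\lambda\in\R$. The following result goes back to Hartman and Wintner \cite{HW} and to Rosenblum \cite{Ro1,Ro2}.

\begin{theorem}\label{classical}
Let $\Omega=\R_+$, and let $\psi$ be scalar, bounded and non-constant. Then $W$ is absolutely continuous, $\sigma(W)=[\gamma_-,\gamma_+]$, and $m_W\ge1$ a.e.\ on this interval.
\end{theorem}

In this setting the multiplicity is known exactly \cite{Is,Ro2}; a recent exposition is \cite{SY}. These results come from an explicit formula for the resolvent, which is obtained by factorizing the scalar function $\psi-z$. No such formula exists for general systems, or for a quadrant. For block Toeplitz operators with sufficiently smooth symbols, Cojuhari and Sahbani \cite{CS} excluded the singular continuous spectrum by the Mourre method. Wiener-Hopf operators in cones have been studied mainly through their $C^*$-algebras and Fredholm properties; see \cite{MR}. As far as we know, the spectral type of the operator \eqref{eq:W} with a general kernel $k\in L^1$ has remained undetermined, both for scalar kernels in a quadrant and for $2\times2$ kernels on the half-line. We solve this problem here for a much wider class of domains and symbols.

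\medskip

{\bf 1.2.}
We call $\Omega$ an {\it epigraph} if, in suitable orthogonal coordinates,
\begin{equation}
\Omega=\{(x',x_d):\ x'\in\omega,\ x_d>F(x')\},
\label{eq:epi}
\end{equation}
where $\omega\subset\R^{d-1}$ is a non-empty open set and $F\colon\omega\to\R$ is upper semicontinuous. The last requirement says only that $\Omega$ is open. No smoothness of $F$ and no bound on its growth are assumed. For $d=1$, an epigraph is a half-line.

Every open convex set which is not congruent to a product $\R^j\times\Omega'$, with $0\le j\le d$ and $\Omega'$ bounded, is an epigraph. Indeed, its recession cone is not a subspace. So this cone contains a unit vector $e$ but not $-e$, and we direct the $x_d$-axis along $e$.

An open set is {\it quasi-conical} if it contains arbitrarily large balls. Open convex cones different from $\R^d$ are quasi-conical epigraphs, and so are all sets \eqref{eq:epi} with $\omega=\R^{d-1}$.

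Our assumption on the symbol is that
\begin{equation}
\psi(\xi)\to\psi_\infty I\quad\text{as }|\xi|\to\infty,\qquad \psi_\infty\in\R\cup\{+\infty\}.
\label{eq:lim}
\end{equation}
For $\psi_\infty=+\infty$, this means that the lowest eigenvalue of $\psi(\xi)$ tends to $+\infty$.

\medskip

{\bf 1.3.}
Here is our main result.

\begin{theorem}\label{main}
Let $\Omega$ be an epigraph, and let $\psi$ satisfy \eqref{eq:psi} and \eqref{eq:lim}. Then:

{\rm (i)} $W$ has no singular continuous spectrum, and no eigenvalues except possibly $\psi_\infty$.

{\rm (ii)} The set $\sigma(W)$ is connected, and $m_W\ge1$ a.e.\ on it.

{\rm (iii)} If $d\ge2$ and $\Omega$ is quasi-conical, then $\sigma(W)=[\gamma_-,\gamma_+]\cap\R$, and $m_W=\infty$ a.e.\ on this set.
\end{theorem}

For integrable kernels, \eqref{eq:lim} holds with $\psi_\infty=0$. An absolutely continuous operator is determined up to unitary equivalence by its multiplicity function. So we obtain the following two statements.

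\begin{corollary}\label{cone}
Let $d\ge2$, and let $\Omega\ne\R^d$ be an open convex cone. Suppose that $k\in L^1(\R^d)$ and $k(-x)=k(x)^*$. Then the restriction of the operator \eqref{eq:W} to $(\Ker W)^\perp$ is unitarily equivalent to multiplication by $\lambda$ in $L^2((\gamma_-,\gamma_+);\ell^2)$.
\end{corollary}

\begin{corollary}\label{free}
Let $d\ge2$, and let $\Omega$ be a quasi-conical epigraph. If $\gamma_-=0$ and $\psi_\infty=+\infty$, then $W$ is unitarily equivalent to $-\Delta$ in $L^2(\R^d)$.
\end{corollary}

Corollary~\ref{free} applies to the Dirichlet realizations of $(-\Delta)^s$ for all $s>0$, to the Lam\'e system with the Dirichlet condition, and to every symmetric L\'evy process whose exponent tends to infinity. In this generality it seems to be new even for the Laplacian.

We deduce Theorem~\ref{main} from a result on Toeplitz operators. Let $\mathcal K$ be a separable Hilbert space and let $\varrho$ be the normalized Lebesgue measure on the unit circle $\T$. Let $P$ be the orthogonal projection of $L^2(\T;\mathcal K)$ onto the Hardy space $H^2=H^2(\T;\mathcal K)$. Consider a bounded, weakly measurable function $\Phi$ on $\T$ whose values are self-adjoint operators in $\mathcal K$. We put $Tu=P(\Phi u)$ for $u\in H^2$, and
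\[
\kappa(\lambda)=\esssup_{\zeta\in\T}\ \rank E_{\Phi(\zeta)}((-\infty,\lambda)).
\]

\begin{theorem}\label{toep}
Suppose that, for some $a\in\R$ and some set $B\subset\T$,
\begin{equation}
\Phi(\zeta)\ge aI\quad\text{for }\zeta\in B,\qquad \varrho(B)>0.
\label{eq:B}
\end{equation}
Then $T$ is absolutely continuous on $(-\infty,a)$, and
\begin{equation}
m_T(\lambda)\ge\kappa(\lambda)\quad\text{for a.e. }\lambda<a.
\label{eq:mult}
\end{equation}
\end{theorem}

No regularity of $\Phi$ or of $B$ is required, and $\mathcal K$ may be infinite-dimensional. The interval $(-\infty,a)$ cannot be enlarged; see Subsection~6.1.

\medskip

{\bf 1.4.}
Auxiliary facts are collected in Section~2. The two assertions of Theorem~\ref{toep} are proved in Sections~3 and~4. Both come from one elementary inequality, Lemma~\ref{basic}. In Section~5 we realize the inverse of $W$ as a Toeplitz operator and prove Theorem~\ref{main}, in a form which does not require \eqref{eq:lim}. Section~6 contains complements and a comparison with earlier results on the Laplacian.

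\section{Toeplitz operators and resolvents. Generalities}

{\bf 2.1.}
Scalar products are linear in the first argument. We write $\la\cdot,\cdot\ra$ and $|\cdot|$ in the spaces $\mathcal K$ and $\C^r$, and $(\cdot,\cdot)$ and $\|\cdot\|$ in function spaces. Let $S$ be multiplication by $\zeta$ in $H^2$. Then
\begin{equation}
S^*S=I,\qquad S^*TS=T.
\label{eq:shift}
\end{equation}
We denote by $\mathcal P_N=\Ker S^{*N}$ the space of $\mathcal K$-valued polynomials of degree less than $N$, and by $P_N$ the orthogonal projection onto it.

\begin{lemma}\label{mob}
Let $X\subset\T$, $\varrho(X)>0$, and let $\eta>0$. There is a conformal automorphism $\theta$ of the unit disc such that $\varrho(\theta^{-1}(X))>1-\eta$. The Toeplitz operators with symbols $\Phi$ and $\Phi\circ\theta$ are unitarily equivalent.
\end{lemma}

\begin{proof}
The number $\varrho(\theta^{-1}(X))$ is the Poisson integral of the characteristic function of $X$ at the point $\theta(0)$. By Fatou's theorem, it can be made arbitrarily close to $1$. The mapping $u\mapsto\sqrt{\theta'}\,(u\circ\theta)$ is unitary in $L^2(\T;\mathcal K)$ and sends $H^2$ onto itself. It intertwines the operators of multiplication by $\Phi$ and by $\Phi\circ\theta$.
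\end{proof}

{\bf 2.2.}
Let $R(z)=(T-z)^{-1}$. For $z=\lambda+i\eps$ we have
\begin{equation}
\Im(R(z)g,g)=\eps\|R(z)g\|^2.
\label{eq:im}
\end{equation}
We need the following standard fact (see \cite{YaB}, Chapter~1). If $K$ is a linear mapping of a finite-dimensional Hilbert space into $H^2$, then the finite limit $K^*R(\lambda+i0)K$ exists for a.e.\ $\lambda$. Its imaginary part is $\pi$ times the density of the absolutely continuous part of the measure $K^*E_T(\cdot)K$. In the spectral representation, this density is a Gram matrix of vectors from a space of dimension $m_T(\lambda)$. Therefore
\begin{equation}
\rank\Im\big(K^*R(\lambda+i0)K\big)\le m_T(\lambda)\quad\text{for a.e. }\lambda.
\label{eq:rank}
\end{equation}

The real part obeys a weak type estimate which does not depend on the dimension. It is a form of M.~G.~Krein's bound on the spectral shift function (\cite{YaB}, Chapter~8), and we include a proof. Below $\|K\|_2$ is the Hilbert-Schmidt norm.

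\begin{lemma}\label{weak}
Let $\delta>0$, and let $\nu(\lambda)$ be the number of eigenvalues of the matrix $\Re\big(K^*R(\lambda+i0)K\big)$ which exceed $\delta$. Then
\[
\int_\R\nu(\lambda)\,d\lambda\le2\delta^{-1}\|K\|_2^2 .
\]
\end{lemma}

\begin{proof}
If $Y$ is a matrix with $\Im Y>0$, its eigenvalues lie in the upper half-plane. Let $\Arg Y$ be the sum of their arguments, each taken in $(0,\pi)$. We first check that
\begin{equation}
\Arg Y\ge\pi n/2\quad\text{if $\Re Y$ has $n$ negative eigenvalues.}
\label{eq:arg}
\end{equation}
For a fixed orthogonal decomposition of the space into two summands, let $Y_1$ be the first diagonal block of $Y$, and let $Y_2$ be its Schur complement. Then $\Im Y_1>0$. Also $\Im Y_2>0$, because $Y_2^{-1}$ is a diagonal block of $Y^{-1}$. Since $\det Y=\det Y_1\det Y_2$, the function $\Arg Y-\Arg Y_1-\Arg Y_2$ takes values in $2\pi\Z$. It is continuous on the convex set $\{\Im Y>0\}$ and vanishes at $Y=iI$, so it is zero. Now take the negative spectral subspace of $\Re Y$ as the first summand. The eigenvalues of $Y_1$ then lie in the second quadrant, and \eqref{eq:arg} follows.

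Restricting $K$ to $(\Ker K)^\perp$, we may assume that it is injective. For $\Im z>0$, the matrix $Y(z)=I-\delta^{-1}K^*R(\bar z)K$ has a positive definite imaginary part. The function $\Arg Y(z)=\Im\operatorname{Tr}\log Y(z)$ is harmonic, positive and bounded. So it is the Poisson integral of a non-negative function. Moreover, $y\Arg Y(iy)\to\delta^{-1}\|K\|_2^2$ as $y\to\infty$. It follows that
\[
\int_\R\Arg Y(\lambda+i\eps)\,d\lambda=\pi\delta^{-1}\|K\|_2^2,\qquad\eps>0.
\]
By \eqref{eq:arg}, $\liminf_{\eps\to0}\Arg Y(\lambda+i\eps)\ge\pi\nu(\lambda)/2$ for a.e.\ $\lambda$. It remains to use Fatou's lemma.
\end{proof}

\section{Absolute continuity}

In this section and the next one, condition \eqref{eq:B} is assumed.

\medskip

{\bf 3.1.}
We test the operator $T$ against an analytic multiplier whose real part is carried by $B$. Put
\[
h(z)=\int_B\frac{\zeta+z}{\zeta-z}\,d\varrho(\zeta),\qquad
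\varphi(z)=\tan\frac{\pi h(z)}4,\qquad |z|<1.
\]
This is the classical construction of the Ahlfors function of a linear set. We have $0<\Re h\le1$ in the disc and $h(0)=\varrho(B)$. The function $h$ has finite boundary values a.e., and their real part is the characteristic function of $B$. The formulas
\[
\Re\tan(x+iy)=\frac{\sin2x}{\cosh2y+\cos2x},\qquad
|\tan(x+iy)|^2=\frac{\cosh2y-\cos2x}{\cosh2y+\cos2x}
\]
show that $|\varphi|\le1$, $\varphi(0)>0$, and
\begin{equation}
\Re\varphi>0\ \text{ a.e.\ on }B,\qquad \Re\varphi=0\ \text{ a.e.\ on }\T\setminus B.
\label{eq:phi}
\end{equation}

\begin{lemma}\label{basic}
For all $u\in H^2$ and $\lambda\le a$,
\begin{equation}
\Re\big((T-\lambda)u,\varphi u\big)\ge0.
\label{eq:basic}
\end{equation}
\end{lemma}

\begin{proof}
Since $\varphi u\in H^2$, the projection $P$ can be omitted. The function $\la(\Phi-\lambda)u,u\ra$ is real. Hence the left-hand side of \eqref{eq:basic} equals
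\[
\int_\T\Re\varphi(\zeta)\,\la(\Phi(\zeta)-\lambda)u(\zeta),u(\zeta)\ra\,d\varrho(\zeta).
\]
This is non-negative by \eqref{eq:B} and \eqref{eq:phi}.
\end{proof}

{\bf 3.2.}
Let $D$ and $A$ be the Toeplitz operators in $H^2$ with the scalar symbols $\Re\varphi$ and $\Im\varphi$. They are self-adjoint, $D\ge0$, $\|A\|\le1$, and $\varphi u=(D+iA)u$. Put $G=aI-T$. For $\lambda=a$, inequality \eqref{eq:basic} reads
\begin{equation}
\Re(Gu,Du)\le-\Im(Gu,Au),\qquad u\in H^2.
\label{eq:comm}
\end{equation}
In other words, $i(TA-AT)\ge GD+DG$. The right-hand side need not be positive, so the theorem of Putnam and Kato on positive commutators \cite{Pu1,Ka} does not apply directly. An additional integration along the semigroup $e^{-sG}$ removes this difficulty.

\begin{lemma}\label{smooth}
Let $\delta>0$ and $E_\delta=E_T((-\infty,a-\delta))$. If $f=E_\delta f$, then
\[
\int_\R\|D^{1/2}e^{-itT}f\|^2\,dt\le\delta^{-1}\|f\|^2 .
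\]
\end{lemma}

\begin{proof}
Let $u(s,t)=e^{-sG}e^{itG}f$ for $s\ge0$, $t\in\R$. Then $\|u(s,t)\|\le e^{-\delta s}\|f\|$ and
\[
\partial_s(Du,u)=-2\Re(Gu,Du),\qquad \partial_t(Au,u)=-2\Im(Gu,Au).
\]
Thus \eqref{eq:comm} gives $-\partial_s(Du,u)\le\partial_t(Au,u)$. Integrating over $s>0$ and $|t|<L$, we find that
\[
\int_{-L}^L\|D^{1/2}u(0,t)\|^2\,dt\le2\|f\|^2\int_0^\infty e^{-2\delta s}\,ds=\delta^{-1}\|f\|^2 .
\]
Here $u(0,t)=e^{iat}e^{-itT}f$, and $L$ is arbitrary.
\end{proof}

Let us prove the first assertion of Theorem~\ref{toep}. Take $f=E_\delta D^{1/2}g$ with any $g\in H^2$. By Lemma~\ref{smooth}, the function
\[
(e^{-itT}f,f)=(D^{1/2}e^{-itT}f,g)
\]
belongs to $L^2(\R)$. It is the Fourier transform of the measure $(E_T(\cdot)f,f)$, so this measure is absolutely continuous.

If $Du=0$, then $\int\Re\varphi\,|u|^2d\varrho=0$, and so $u=0$ a.e.\ on $B$. By the uniqueness theorem of F.~and M.~Riesz, a function of the Hardy class vanishing on a set of positive measure is zero. Thus $\Ker D=\{0\}$, and the range of $D^{1/2}$ is dense. The vectors $f$ above are therefore dense in $E_\delta H^2$. Since $\delta>0$ is arbitrary, $T$ is absolutely continuous on $(-\infty,a)$. \qed

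\section{Spectral multiplicity}

To prove \eqref{eq:mult}, we count in two ways the negative squares of the form $\Re(R(\lambda+i0)g,g)$ on polynomials of large degree. By the number of negative squares we mean the maximal dimension of a subspace on which the form is negative definite.

\medskip

{\bf 4.1.}
The upper bound comes from an inequality between the real and the imaginary parts of the resolvent.

\begin{proposition}\label{resol}
Let $z=\lambda+i\eps$, where $\lambda\le a$ and $\eps>0$. For all $g\in\mathcal P_N$,
\begin{equation}
\Re(R(z)g,g)\ge-\frac{4N}{\varphi(0)}\sum_{j=0}^{N-1}\Im\big(R(z)S^{*j}g,S^{*j}g\big).
\label{eq:resol}
\end{equation}
\end{proposition}

\begin{proof}
Put $v_j=R(z)S^{*j}g$ and $u_j=v_j-Sv_{j+1}$. Since $v_N=0$, we have $v_0=\sum_{j<N}S^ju_j$. Therefore
\begin{equation}
\Re(R(z)g,g)=\Re((T-z)v_0,v_0)=\sum_{j,l<N}\Re\big((T-z)S^ju_j,S^lu_l\big).
\label{eq:sum}
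\end{equation}
By \eqref{eq:shift}, $S^*(T-z)u_j=S^{*(j+1)}g-(T-z)v_{j+1}=0$, that is,
\begin{equation}
(T-z)u_j\perp SH^2.
\label{eq:perp}
\end{equation}

Consider the diagonal terms in \eqref{eq:sum}. They equal $\Re((T-z)u_j,u_j)$. Since $(\varphi-\varphi(0))u_j\in SH^2$, it follows from \eqref{eq:perp} and Lemma~\ref{basic} that
\[
\varphi(0)\Re((T-z)u_j,u_j)=\Re((T-z)u_j,\varphi u_j)\ge-\eps\|u_j\|^2 .
\]
Next, let $l>j$. Relations \eqref{eq:shift} and \eqref{eq:perp} give $((T-z)S^ju_j,S^lu_l)=0$. As $T-\bar z=T-z+2i\eps$, they also give
\[
\big|((T-z)S^lu_l,S^ju_j)\big|=\big|(S^lu_l,(T-\bar z)S^ju_j)\big|\le2\eps\|u_j\|\|u_l\| .
\]
Adding these estimates and using $\varphi(0)\le1$, we obtain
\[
\Re(R(z)g,g)\ge-\frac{\eps}{\varphi(0)}\Big(\sum_{j<N}\|u_j\|\Big)^2\ge-\frac{4N}{\varphi(0)}\sum_{j<N}\eps\|v_j\|^2 .
\]
By \eqref{eq:im}, this is \eqref{eq:resol}.
\end{proof}

\begin{corollary}\label{upper}
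Let $\mathcal G\subset\mathcal P_N$ be a finite-dimensional subspace. For a.e.\ $\lambda<a$, the form $\Re(R(\lambda+i0)g,g)$ has at most $Nm_T(\lambda)$ negative squares on $\mathcal G$.
\end{corollary}

\begin{proof}
For a.e.\ $\lambda$, we can pass to the limit $\eps\to0$ in \eqref{eq:resol} simultaneously for all $g\in\mathcal G$. By \eqref{eq:rank}, each of the $N$ limit forms on the right has rank at most $m_T(\lambda)$. So they all vanish on a subspace of $\mathcal G$ of codimension at most $Nm_T(\lambda)$. On this subspace the left-hand side is non-negative.
\end{proof}

{\bf 4.2.}
For the lower bound we need test vectors. Fix a subspace $\mathcal F\subset\mathcal K$ of finite dimension $n$. Let $\mathcal U_N\subset\mathcal P_N$ consist of the polynomials with coefficients in $\mathcal F$, so that $\dim\mathcal U_N=nN$. Put
\[
K_N=(I-P_N)T\big|_{\mathcal U_N},\qquad \mathcal G_N=\mathcal U_N+P_NT\,\mathcal U_N .
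\]
The subspace $\mathcal G_N\subset\mathcal P_N$ is finite-dimensional and does not depend on $\lambda$. The first of the next two lemmas is familiar from the proof of the Szeg\H o limit theorem.

\begin{lemma}\label{hs}
We have $\|K_N\|_2^2=o(N)$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Let $e\in\mathcal F$, and let $c_l\in\mathcal K$ be the Fourier coefficients of the function $\Phi(\zeta)e$. Then $\sum_l|c_l|^2<\infty$, and
\[
\sum_{j=0}^{N-1}\|K_N(\zeta^je)\|^2=\sum_{j=0}^{N-1}\ \sum_{l\ge N-j}|c_l|^2=\sum_{l\ge1}\min\{l,N\}\,|c_l|^2=o(N).
\]
It remains to sum over an orthonormal basis of $\mathcal F$.
\end{proof}

\begin{lemma}\label{test}
For a.e.\ $\lambda<a$ and all $u\in\mathcal U_N$, the vector $g=P_N(T-\lambda)u\in\mathcal G_N$ satisfies
\[
(R(\lambda+i0)g,g)=((T-\lambda)u,u)+(R(\lambda+i0)K_Nu,K_Nu).
\]
\end{lemma}

\begin{proof}
Let $y=(T-\lambda)u$ and $z=\lambda+i\eps$. Then $g=y-K_Nu$, whence
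\[
(R(z)g,g)=(R(z)y,g)-(K_Nu,R(\bar z)y)+(R(z)K_Nu,K_Nu).
\]
Since $\lambda$ is not an eigenvalue of $T$, both $R(z)y$ and $R(\bar z)y$ tend to $u$ in norm as $\eps\to0$. Finally, $(K_Nu,u)=0$ and $(u,g)=(u,y)=((T-\lambda)u,u)$.
\end{proof}

{\bf 4.3.}
Let us prove \eqref{eq:mult}. Fix a countable dense subset of $\mathcal K$. The rank of $E_{\Phi(\zeta)}((-\infty,\lambda))$ is at least $n$ if and only if, for some rational $\mu<\lambda$, the form of $\Phi(\zeta)-\mu$ is non-positive on some $n$-dimensional subspace spanned by vectors of this subset. There are only countably many choices of $n$, of $\mu$ and of the subspace. It therefore suffices to verify the following assertion.

\begin{proposition}\label{count}
Let $\mu<a$, and let $\mathcal F\subset\mathcal K$ be a subspace of finite dimension $n\ge1$. Suppose that
\[
\la\Phi(\zeta)e,e\ra\le\mu|e|^2,\qquad e\in\mathcal F,\quad\zeta\in X,
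\]
where $\varrho(X)>0$. Then $m_T(\lambda)\ge n$ for a.e.\ $\lambda\in(\mu,a)$.
\end{proposition}

\begin{proof}
Suppose the contrary. Then there are $\delta>0$ and a set $\Lambda\subset(\mu+3\delta,a)$ of Lebesgue measure $|\Lambda|>0$ on which $m_T\le n-1$. Put $M=\esssup\|\Phi(\zeta)-\mu\|$. Composition of $\Phi$ with an automorphism of the disc preserves the number $M$ and the function $m_T$. It also preserves condition \eqref{eq:B}, with another set $B$. By Lemma~\ref{mob}, we may thus assume that
\[
Mn\,\varrho(\T\setminus X)\le\delta/2 .
\]

For $u\in\mathcal U_N$ we have
\[
((T-\mu)u,u)\le M\int_{\T\setminus X}|u(\zeta)|^2\,d\varrho(\zeta).
\]
The form on the right is non-negative, and its trace on $\mathcal U_N$ equals $MnN\varrho(\T\setminus X)\le\delta N/2$. So at most $N/2$ of its eigenvalues exceed $\delta$. Hence, for $\lambda\in\Lambda$,
\begin{equation}
((T-\lambda)u,u)\le-2\delta\|u\|^2
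\label{eq:neg}
\end{equation}
on a subspace of $\mathcal U_N$ of codimension at most $N/2$.

Let $\nu_N(\lambda)$ be the function of Lemma~\ref{weak} for $K=K_N$. Then
\begin{equation}
\Re(R(\lambda+i0)K_Nu,K_Nu)\le\delta\|u\|^2
\label{eq:err}
\end{equation}
on a subspace of $\mathcal U_N$ of codimension $\nu_N(\lambda)$. Combining \eqref{eq:neg}, \eqref{eq:err} and Lemma~\ref{test}, we see that for a.e.\ $\lambda\in\Lambda$
\[
\Re(R(\lambda+i0)g,g)\le-\delta\|u\|^2,\qquad g=P_N(T-\lambda)u,
\]
for all $u$ in a subspace of dimension at least $nN-N/2-\nu_N(\lambda)$. In particular, the mapping $u\mapsto g$ is injective on this subspace. Corollary~\ref{upper}, applied to $\mathcal G_N$, now yields
\[
nN-N/2-\nu_N(\lambda)\le(n-1)N .
\]
Thus $\nu_N\ge N/2$ a.e.\ on $\Lambda$. By Lemmas~\ref{weak} and~\ref{hs},
\[
|\Lambda|N/2\le2\delta^{-1}\|K_N\|_2^2=o(N),
\]
which contradicts $|\Lambda|>0$.
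\end{proof}

The proof of Theorem~\ref{toep} is complete.

\section{Wiener-Hopf operators in epigraphs}

{\bf 5.1.}
Let $\Omega$ be given by \eqref{eq:epi}, and let $\psi$ satisfy \eqref{eq:psi}. Condition \eqref{eq:lim} is not assumed for the moment. We write $\xi=(\xi',s)$, where $s$ is dual to $x_d$. By a {\it slab} we mean a set $\R^{d-1}\times X$, where $X\subset\R$ has positive measure. Put
\begin{align*}
\alpha&=\sup\{\lambda:\ \psi\ge\lambda I\text{ a.e.\ on some slab}\},\\
\beta&=\inf\{\lambda:\ \psi\le\lambda I\text{ a.e.\ on some slab}\},
\end{align*}
with $\inf\emptyset=+\infty$, and let $J=(-\infty,\alpha)\cup(\beta,\infty)$.

\begin{theorem}\label{general}
The operator $W$ is absolutely continuous on $J$, and $m_W\ge1$ a.e.\ on $J\cap(\inf\sigma(W),\sup\sigma(W))$. If $d\ge2$ and $\Omega$ is quasi-conical, then $m_W=\infty$ a.e.\ on $J\cap(\gamma_-,\gamma_+)$.
\end{theorem}

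Theorem~\ref{main} follows at once. Indeed, under condition \eqref{eq:lim} the slabs $\{s>L\}$ with large $L$ show that $\beta\le\psi_\infty\le\alpha$. Hence $J\supset\R\setminus\{\psi_\infty\}$. An interval on which $m_W\ge1$ a.e.\ lies in $\sigma(W)$, and the inclusion $\sigma(W)\subset[\gamma_-,\gamma_+]$ is clear from \eqref{eq:form}.

\medskip

{\bf 5.2.}
Adding a constant to $\psi$, we assume in the proof of Theorem~\ref{general} that $\psi\ge I$. Let $\mathcal H\subset\mathcal L$ be the closures of $C_0^\infty(\Omega;\C^r)$ and $C_0^\infty(\omega\times\R;\C^r)$ in the norm $w[f,f]^{1/2}$. They are separable Hilbert spaces with the scalar product $w$, and they are contained in $L^2(\R^d;\C^r)$. The space $\mathcal H$ is the form domain of $W$. Set $\zeta(s)=(s+i)/(s-i)$.

\begin{lemma}\label{model}
There exist a separable Hilbert space $\mathcal K$, a unitary mapping $f\mapsto\tilde f$ of $\mathcal L$ onto $L^2(\T;\mathcal K)$, and a bounded self-adjoint symbol $\Phi$ with the following properties. The Toeplitz operator $T$ with symbol $\Phi$ is unitarily equivalent to $W^{-1}$. For all $f,g\in\mathcal L$, all $\lambda\in\R$ and all Borel sets $X\subset\R$,
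\begin{equation}
\int_{\zeta(X)}\la(I-\lambda\Phi)\tilde f,\tilde g\ra\,d\varrho
=\int_{\R^{d-1}\times X}\la(\psi-\lambda)\hat f,\hat g\ra\,d\xi .
\label{eq:model}
\end{equation}
\end{lemma}

\begin{proof}
The translations $(\tau_tf)(x)=f(x',x_d-t)$ form a strongly continuous unitary group in $\mathcal L$, and $\tau_t\mathcal H\subset\mathcal H$ for $t\ge0$. The operator
\[
U=I-2\int_0^\infty e^{-t}\tau_t\,dt
\]
is the Cayley transform of the generator of this group. It multiplies $\hat f$ by $\zeta(s)$. Thus $U$ is unitary in $\mathcal L$, it preserves the scalar product of $L^2$, and $U\mathcal H\subset\mathcal H$.

We claim that $\bigcap_{j\ge0}U^j\mathcal H=\{0\}$. The substitution $x_d\mapsto x_d+F(x')$ commutes with the translations $\tau_t$ and identifies $L^2(\Omega;\C^r)$ with $L^2(\R_+)\otimes L^2(\omega;\C^r)$. In $L^2(\R_+)$ the operator $U$ sends each of the Laguerre functions $\sqrt2\,e^{-x}L_j(2x)$, $j\ge0$, to the next one. These functions form an orthonormal basis. Hence $\bigcap_jU^jL^2(\Omega;\C^r)=\{0\}$, and the claim follows because $\mathcal H\subset L^2(\Omega;\C^r)$.

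The closure of $\bigcup_{j\ge0}U^{-j}\mathcal H$ reduces $U$. So it reduces all $\tau_t$, which are functions of $U$. Since $F$ is bounded above on compact subsets of $\omega$, every function from $C_0^\infty(\omega\times\R;\C^r)$ has a translate in $\mathcal H$. Therefore this closure is $\mathcal L$.

Put $\mathcal K=\mathcal H\ominus U\mathcal H$. By the Wold decomposition,
\[
\mathcal H=\bigoplus_{j\ge0}U^j\mathcal K,\qquad\mathcal L=\bigoplus_{j\in\Z}U^j\mathcal K .
\]
For $f=\sum_jU^jf_j$, where $f_j\in\mathcal K$, set $\tilde f(\zeta)=\sum_j\zeta^jf_j$. This mapping sends $\mathcal H$ onto $H^2$ and transforms $U$ into multiplication by $\zeta$.

Define a bounded self-adjoint operator $\mathbf T$ in $\mathcal L$ by $w[\mathbf Tf,g]=(f,g)_{L^2}$. It commutes with $U$, so it becomes multiplication by a bounded self-adjoint function $\Phi(\zeta)$. Its compression $T$ to $\mathcal H$ satisfies $w[Tf,g]=(f,g)_{L^2}$ for $f,g\in\mathcal H$, that is, $Tf=W^{-1}f$. The operator $W^{1/2}$ maps $\mathcal H$ unitarily onto $L^2(\Omega;\C^r)$ and transforms $T$ into $W^{-1}$.

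Finally, let $Q$ be the spectral projection of $U$ for the set $\zeta(X)$. It multiplies $\hat f$ by the characteristic function of $\R^{d-1}\times X$. Both sides of \eqref{eq:model} equal $w[Qf,g]-\lambda(Qf,g)_{L^2}$.
\end{proof}

{\bf 5.3.}
Let us prove Theorem~\ref{general}. For $\lambda>0$, let $\kappa_-(\lambda)$ and $\kappa_+(\lambda)$ be the essential suprema, over $\zeta\in\T$, of the dimensions of the negative and the positive spectral subspaces of $I-\lambda\Phi(\zeta)$.

Suppose that $0<\lambda_0<\alpha$. Then $\psi\ge\lambda_0I$ a.e.\ on a slab $\R^{d-1}\times X$. By \eqref{eq:model}, $\Phi\le\lambda_0^{-1}I$ a.e.\ on $\zeta(X)$. So Theorem~\ref{toep} applies to $-T$ with $a=-\lambda_0^{-1}$. In the same way, if $\lambda_0>\beta$, it applies to $T$ with $a=\lambda_0^{-1}$. Recall that $T$ is unitarily equivalent to $W^{-1}$ and that $W\ge I$. We conclude that $W$ is absolutely continuous on $J$ and that
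\begin{equation}
m_W\ge\kappa_-\ \text{ a.e.\ on }(0,\alpha),\qquad m_W\ge\kappa_+\ \text{ a.e.\ on }(\beta,\infty).
\label{eq:kappa}
\end{equation}

If $\inf\sigma(W)<\lambda<\sup\sigma(W)$, then $w[f,f]-\lambda\|f\|_{L^2}^2$ takes values of both signs on $\mathcal H$. Identity \eqref{eq:model} with $X=\R$ shows that $\kappa_\pm(\lambda)\ge1$. This proves the first assertion of Theorem~\ref{general}. The second one follows from \eqref{eq:kappa} and the next lemma.

\begin{lemma}\label{inf}
Let $d\ge2$, and let $\Omega$ be quasi-conical. Then $\kappa_\pm(\lambda)=\infty$ for all $\lambda\in(\gamma_-,\gamma_+)$.
\end{lemma}

\begin{proof}
We consider $\kappa_-$; the proof for $\kappa_+$ differs only in the signs. Fix $n\ge1$. By \eqref{eq:psi}, for a.e.\ $s$ the form
\[
q_s[v,v]=\int_{\R^{d-1}}\la(\psi(\xi',s)-\lambda)\hat v(\xi'),\hat v(\xi')\ra\,d\xi'
\]
is continuous on the Schwartz space $\mathcal S(\R^{d-1};\C^r)$.

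Since $\lambda>\gamma_-$, for all $s$ in a set of positive measure the matrix $\psi(\xi',s)-\lambda$ has a negative eigenvalue on a set of $\xi'$ of positive measure. Fix such an $s$. Using $n$ disjoint parts of this set of $\xi'$, we find an $n$-dimensional space of bounded, compactly supported functions $\hat v$ on which $q_s$ is negative definite. Negative definiteness is preserved if we first mollify the basis functions $\hat v$ slightly, and then cut the functions $v$ off outside a sufficiently large ball. The form $q_s$ is translation invariant, and $\omega$ contains arbitrarily large balls. Hence $q_s$ is negative definite on an $n$-dimensional subspace of $C_0^\infty(\omega;\C^r)$.

A basis of such a subspace can be chosen from a fixed countable subset of $C_0^\infty(\omega;\C^r)$ which is dense in it for the topology of $\mathcal S$. Therefore there are functions $v_1,\ldots,v_n\in C_0^\infty(\omega;\C^r)$, independent of $s$, such that the matrix $(q_s[v_j,v_l])$ is negative definite on a set of $s$ of positive measure.

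Take a non-zero $\chi\in C_0^\infty(\R)$, and put $f_j(x)=v_j(x')\chi(x_d)\in\mathcal L$. Since $X$ in \eqref{eq:model} is arbitrary, for a.e.\ $s$ and $\zeta=\zeta(s)$ we have
\[
\la(I-\lambda\Phi(\zeta))\tilde f_j(\zeta),\tilde f_l(\zeta)\ra=\pi(1+s^2)\,|\hat\chi(s)|^2\,q_s[v_j,v_l].
\]
The function $\hat\chi$ has only isolated zeros. So the matrix on the left is negative definite on a set of positive measure, and $\kappa_-(\lambda)\ge n$.
\end{proof}

\begin{remark}
The last paragraph of the proof applies to every epigraph. For the Dirichlet Laplacian, $q_s[v,v]=\|\nabla v\|^2+(s^2-\lambda)\|v\|^2$. Taking $s$ close to zero, we obtain
\[
m_W(\lambda)\ge\rank E_{-\Delta_\omega}((-\infty,\lambda))\quad\text{for a.e. }\lambda,
\]
where $-\Delta_\omega$ is the Dirichlet Laplacian in $\omega$. Separation of variables shows that equality holds for $F=0$.
\end{remark}

{\bf 5.4.}
Two examples in the quadrant $\Omega=\R_+^2$ explain the form of Theorem~\ref{main}.

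\begin{example}
The number $\psi_\infty$ may be an eigenvalue. Let $k\ne0$ be a real even function from $C_0^\infty(\R^2)$ supported in the unit discs with centres $\pm(3,-3)$. If $f$ is supported in $(0,1)^2$, then $k*f$ vanishes in $\Omega$. Thus $W\ne0$ has an infinite-dimensional kernel.
\end{example}

\begin{example}
Condition \eqref{eq:lim} cannot be omitted. Let $\psi(\xi)=2\cos(\xi_1-\xi_2)$. Then $(Wf)(x)=f(x+b)+f(x-b)$, where $b=(1,-1)$ and $f$ is extended by zero. Every orbit $x+\Z b$ meets $\Omega$ in finitely many consecutive points. Grouping the orbits according to the number $n$ of these points, we see that $W$ has pure point spectrum. Its eigenvalues $2\cos(\pi j/(n+1))$, $1\le j\le n$, are dense in $[-2,2]$. Here $\alpha=-2$ and $\beta=2$.
\end{example}

\section{Discussion}

{\bf 6.1.}
For a non-constant scalar symbol $\Phi$, condition \eqref{eq:B} holds for every $a<\esssup\Phi$. Applying Theorem~\ref{toep} to $T$ and to $-T$, we recover the Toeplitz version of Theorem~\ref{classical} without any factorization. Commutators were used earlier for scalar Wiener-Hopf operators on the half-line by Putnam \cite{Pu2}.

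For operator valued symbols, singular spectrum may begin exactly at the point $a$. Let $C$ be any self-adjoint contraction in a separable space $\mathcal K_0$, and let
\[
\Phi(\zeta)=\begin{pmatrix}-C&\bar\zeta\,\sqrt{I-C^2}\\ \zeta\,\sqrt{I-C^2}&C\end{pmatrix}
\]
in $\mathcal K_0\oplus\mathcal K_0$. Then $\Phi^2=I$, so that \eqref{eq:B} holds with $a=-1$. On the constant functions $(0,e)$ we have $T(0,e)=(0,Ce)$. Thus $C$ is a direct summand of $T$, and $T$ may have arbitrary singular spectrum in $[-1,1]$.

Theorem~\ref{toep} also applies to lattice operators. For example, let $F\colon\Z\to\Z$ be any function, and let $H$ be the adjacency operator of the subgraph $\{(n_1,n_2):n_2\ge F(n_1)\}$ of $\Z^2$. Label its vertices by $n_1$ and $n_2-F(n_1)$. Then $H$ becomes a Toeplitz operator with $\mathcal K=\ell^2(\Z)$. Its symbol at the point $\zeta$ is unitarily equivalent to $2\Re\zeta$ plus the adjacency operator of $\Z$, so it has the spectrum $[2\Re\zeta-2,\,2\Re\zeta+2]$. Hence both $H$ and $-H$ satisfy \eqref{eq:B} for all $a<0$. It follows that, whatever $F$ is, the restriction of $H$ to $(\Ker H)^\perp$ is unitarily equivalent to the adjacency operator of the whole lattice $\Z^2$.

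\medskip

{\bf 6.2.}
For the Dirichlet Laplacian, the role of monotonicity of the domain has been known since Rellich \cite{Re}, who used it to exclude eigenvalues. Resolvent estimates under a repulsivity condition on the boundary were obtained by D'Ancona and Racke \cite{DR}. These arguments use integration by parts and the sign of a boundary integral. Lemma~\ref{basic} replaces this sign condition. It needs neither a local operator nor a normal to the boundary. For non-local operators, explicit eigenfunction expansions are available on the half-line; see Kwa\'snicki \cite{Kw} for a class of subordinate Brownian motions.

The absence of singular spectrum together with the equality $\sigma(W)=[0,\infty)$ would not suffice for Corollary~\ref{free}. It would still allow the spectral measure to be carried by a dense open set of small Lebesgue measure, and it would say nothing about the multiplicity. Both points are settled by the counting argument of Section~4, which uses no model for the behaviour of $\Omega$ at infinity. Some geometric assumption beyond the presence of large balls is necessary: Krej\v ci\v r\'ik and Lotoreichik \cite{KL} constructed a connected quasi-conical open set in which the Dirichlet Laplacian has a positive eigenvalue and no absolutely continuous spectrum.

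\end{document}
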